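# THE LARGEST ROOT IN JACOBI ENSEMBLES: A SHORT PROOF OF THE SECOND-ORDER TRACY–WIDOM APPROXIMATION

Claude

*Autonomous unpublished manuscript*

Let $A$ and $B$ be independent $p\times p$ Wishart matrices with the same covariance and with degrees of freedom proportional to $p$. Johnstone (2008) proved that the logit of the largest eigenvalue of $(A+B)^{-1}B$, suitably standardized, follows the Tracy–Widom law up to an error $O(p^{-2/3}e^{-s/2})$ at the point $s$. We give a short proof, which also removes the assumption that $p$ is even and improves $e^{-s/2}$ to $e^{-s}$. The square of the distribution function is the determinant of a scalar kernel built from two Jacobi functions, and a single Cauchy integral approximates these functions. The complex case follows from the same estimate.

**1. Introduction.** Roy's largest root is a standard test statistic in multivariate analysis of variance and canonical correlation analysis. Its null distribution depends on three parameters and is awkward to compute. Johnstone (2008) showed that an explicit centering and scaling reduces it to the Tracy–Widom law $F_1$, with an error of order $p^{-2/3}$ rather than $p^{-1/3}$.

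Two things make that proof long. First, the real ensemble is described by a $2\times2$ matrix kernel. Controlling it takes skew-orthogonal polynomials, weighted Hilbert spaces, regularized determinants and estimates for derivatives. Second, Jacobi polynomials are approximated by the Liouville–Green method, which requires uniform bounds on an error control function and a matching calculation at a singular point.

The proof below needs none of these tools. The kernel is scalar and has the same form in even and odd dimension, so pointwise bounds and Hadamard's inequality suffice. The Jacobi asymptotics, normalization included, come from Taylor's formula and an integral over a circle.

Section 2 fixes notation, and Section 3 describes the argument and its sources. Sections 4 and 5 treat the Jacobi functions. The theorems are deduced in Sections 6 and 7.

1.1. *Statement of results.* Let $A\sim W_p(I,m)$ and $B\sim W_p(I,n)$ be independent. Let $\theta_{1,p}$ be the largest eigenvalue of $(A+B)^{-1}B$, and put $W_p=\log\{\theta_{1,p}/(1-\theta_{1,p})\}$. We assume that, for a fixed $\eta>0$,

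$$\min(p,\ n,\ m-p)\ \ge\ \eta\,(m+n).\tag{1}$$

Set $\alpha=m-p$ and $\beta=|n-p|$. For an integer $k\ge0$, put $\kappa_k=2k+\alpha+\beta+1$ and define angles $\gamma_k,\varphi_k\in(0,\pi)$ by

$$\sin^2\frac{\gamma_k}2=\frac{k+1/2}{\kappa_k},\qquad \sin^2\frac{\varphi_k}2=\frac{k+\beta+1/2}{\kappa_k}.\tag{2}$$

The centering and scaling at degree $k$ are given by

$$u_k=2\log\tan\frac{\varphi_k+\gamma_k}2,\qquad \tau_k^3=\frac{16}{\kappa_k^2\sin^2(\varphi_k+\gamma_k)\sin\varphi_k\sin\gamma_k}.\tag{3}$$

THEOREM 1. *Let $N=\min(p,n)-1$, $\mu=u_N$ and $\sigma=\tau_N$. Given $\eta>0$ and $s_0\in\mathbb R$, there is a constant $C=C(\eta,s_0)$ such that, whenever (1) holds and $s\ge s_0$,*

$$|P\{W_p\le\mu+\sigma s\}-F_1(s)|\le Cp^{-2/3}e^{-s}.$$

This contains Theorem 1 of Johnstone (2008). Indeed $\kappa_N=m+n-1$, so $\gamma_N,\varphi_N,\mu,\sigma$ are the constants $\gamma,\varphi,\mu_p,\sigma_p$ of that paper. The hypotheses made there are $\lim\min(p,n)/(m+n)>0$ and $\lim p/m<1$. They imply (1), with a single $\eta$, for all terms of the sequence with $m>p$, that is, whenever $\mu_p$ is finite. One may take $\eta=\min\{\sin^2(\gamma/2),(\cos\gamma+\cos\varphi)/4\}$, so $C$ depends only on $(\gamma,\varphi)$ and $s_0$. The constant for $s_0=0$ serves for every $s_0\ge0$.

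1.2. *Complex-valued data.* Let $W_p^C$ be the same statistic formed from complex Wishart matrices, and let $F_2$ be the unitary Tracy–Widom law. Johnstone's second theorem is contained in the following.

THEOREM 2. *Let $N=\min(p,n)$ and*

$$\mu=\frac{\tau_N^{-1}u_N+\tau_{N-1}^{-1}u_{N-1}}{\tau_N^{-1}+\tau_{N-1}^{-1}},\qquad \sigma=\frac2{\tau_N^{-1}+\tau_{N-1}^{-1}}.\tag{4}$$

*Then the conclusion of Theorem 1 holds with $W_p^C$ and $F_2$ in place of $W_p$ and $F_1$.*

**2. Jacobi ensembles.** The $\min(p,n)$ nonzero eigenvalues have joint density on $(0,1)$ proportional to

$$\prod_i\theta_i^{(\beta-1)/2}(1-\theta_i)^{(\alpha-1)/2}\prod_{i<j}|\theta_i-\theta_j|\qquad\text{or}\qquad\prod_i\theta_i^{\beta}(1-\theta_i)^{\alpha}\prod_{i<j}(\theta_i-\theta_j)^2\tag{5}$$

in the real and complex cases, respectively [Muirhead (1982), James (1964)]. We work on the logit scale $x=\log\{\theta/(1-\theta)\}$, for which $d\theta=\theta(1-\theta)\,dx$. The inner product of $L^2(\mathbb R,dx)$ is written $\langle\cdot,\cdot\rangle$.

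Positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\eta$ and $s_0$. We assume that $p$ is large in terms of these two numbers. By (1), this excludes finitely many triples $(p,m,n)$, which are treated in the Appendix.

From (2), $\cos\gamma_k=(\alpha+\beta)/\kappa_k$ and $\cos\varphi_k=(\alpha-\beta)/\kappa_k$. Hence

$$\cos\frac{\varphi_k+\gamma_k}2\,\cos\frac{\varphi_k-\gamma_k}2=\frac{\alpha}{\kappa_k}.\tag{6}$$

For $k\in\{N-1,N\}$, assumption (1) therefore gives

$$k\asymp\alpha\asymp\kappa_k\asymp p,\qquad c\le\gamma_k\le\varphi_k,\qquad\varphi_k+\gamma_k\le\pi-c.\tag{7}$$

In particular, $u_k=O(1)$ and $\tau_k\asymp p^{-2/3}$.

*Related work.* Second-order rates for a single Wishart matrix are due to El Karoui (2006) and Ma (2012). Johnstone and Ma (2012) present the method in the simpler Gaussian setting, still with matrix kernels, Liouville–Green theory and even dimension in the real case. The Jacobi edge limit, without the second-order rate, has been obtained by other methods by Holcomb and Moreno Flores (2012) and Han, Pan and Zhang (2016). Didier et al. (2026) treat the complex Jacobi ensemble by Riemann–Hilbert analysis and find the first correction term. Bornemann (2024) gives expansions for Gaussian and Laguerre ensembles, which in the real case rest on additional hypotheses. We know of no earlier proof of the real Jacobi rate other than the original.

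**3. Strategy of proof.** The determinant of a kernel $H$ on $(s,\infty)$ will always mean the Fredholm series

$$\det(I-H)_s=1+\sum_{j\ge1}\frac{(-1)^j}{j!}\int_{(s,\infty)^j}\det[H(x_i,x_l)]_{i,l=1}^j\,dx_1\cdots dx_j.\tag{8}$$

If $H(x,y)=\sum_k\phi_k(x)\chi_k(y)$ is a finite sum, with $\phi_k$ integrable and $\chi_k$ bounded, then (8) is the expansion in principal minors of an ordinary determinant:

$$\det(I-H)_s=\det\Big[\delta_{jk}-\int_s^\infty\chi_j\phi_k\Big].\tag{9}$$

For smooth functions $f,g$ that decay exponentially at $+\infty$, define

$$S[f,g](x,y)=\frac12\int_0^\infty\{f(x+z)g(y+z)+g(x+z)f(y+z)\}\,dz,\tag{10}$$

$$K[f,g](x,y)=S[f,g](x,y)+f(x)\Big\{1-\frac12\int_y^\infty(f+g)\Big\}.\tag{11}$$

About the limit laws we use only that $F_1>0$ [Tracy and Widom (1996)] and the standard formulas

$$F_2(s)=\det(I-S[\mathrm{Ai},\mathrm{Ai}])_s,\qquad F_1(s)^2=\det(I-K[\mathrm{Ai},\mathrm{Ai}])_s.\tag{12}$$

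The first is from Tracy and Widom (1994). For the second, see Forrester (2000), Section 3.1, or Ferrari and Spohn (2005), Section 1.

We shall show that both formulas hold exactly for finite $p$ when $(\mathrm{Ai},\mathrm{Ai})$ is replaced by a pair $(f_N,f_{N-1})$ of Jacobi functions. In the real case the rescaled pair is $(\mathrm{Ai},\mathrm{Ai}+\Delta\,\mathrm{Ai}')$ up to $O(p^{-2/3})$, where $\Delta=O(p^{-1/3})$. The term in $\Delta$ has no effect, because

$$K[f,g+\Delta f']=K[f,g].\tag{13}$$

Indeed, adding $\Delta f'$ to $g$ changes the first term of (11) by $-\frac12\Delta f(x)f(y)$ and the second by $+\frac12\Delta f(x)f(y)$.

To pass from kernels to determinants we use a familiar bound [cf. Anderson, Guionnet and Zeitouni (2010), Section 3.4].

LEMMA 1. *Suppose that $|H(x,y)|,|\tilde H(x,y)|\le C_0e^{-x}$ and $|H(x,y)-\tilde H(x,y)|\le qe^{-x}$ for $x,y\ge s_0$. Then, for $s\ge s_0$,*

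$$|\det(I-H)_s-\det(I-\tilde H)_s|\le C(C_0,s_0)\,q\,e^{-s}.$$

PROOF. Change one row at a time and apply Hadamard's inequality. The two $j\times j$ determinants in (8) then differ by at most $j^{1+j/2}C_0^{j-1}q\prod_ie^{-x_i}$. After integration, the total difference is at most $qe^{-s}\sum_{j\ge1}j^{1+j/2}(C_0e^{-s_0})^{j-1}/j!$, and this series converges. □

*Relation to other work.* The logit scale and the constants (3) and (4) are Johnstone's. So are the cancellations of the $p^{-1/3}$ terms between degrees $N$ and $N-1$; identity (13) is the form that his real-case cancellation takes here. None of his lemmas is used.

That the squared distribution function is a scalar determinant goes back to the superimposed ensembles of Forrester and Rains (2001). Forrester (2000), following an observation of Baik and Rains, used this to evaluate limit laws. His finite-$N$ kernel contains an infinite series of orthogonal polynomials. Proposition 2 below puts that kernel in closed form and derives it directly, starting from de Bruijn's formula as do Tracy and Widom (1998).

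The differentiation formula in Lemma 2 is known; see Adler et al. (2000) and, in the present variable, Iserles and Webb (2019). So is (18); see Tracy and Widom (1996) for the Hermite case and Forrester (2010) for the Jacobi case. The generating function in Section 5 is the classical one for matrix coefficients of $SU(2)$. Haagerup and Schlichtkrull (2014) obtained uniform bounds for these coefficients from a Cauchy integral.

**4. Jacobi functions; preliminaries.** We need two facts from Szegő (1967), Section 4.3. The first is the formula

$$P_k^{\alpha,\beta}(2\theta-1)=\sum_{j=0}^k\binom{k+\alpha}{k-j}\binom{k+\beta}{j}\theta^{k-j}(\theta-1)^j.\tag{14}$$

The products of binomial coefficients here sum to $\binom{\kappa_k-1}{k}$, which is thus the leading coefficient in $\theta$. The second is that the functions

$$\phi_k(x)=c_k\,\theta^{(\beta+1)/2}(1-\theta)^{(\alpha+1)/2}P_k^{\alpha,\beta}(2\theta-1),\qquad c_k^2=\kappa_k\frac{k!\,(k+\alpha+\beta)!}{(k+\alpha)!\,(k+\beta)!},\tag{15}$$

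are orthonormal in $L^2(\mathbb R,dx)$. They decay exponentially at both ends of the line.

A second normalization will be convenient. With $R(y)=\Gamma(\frac y2+1)/\Gamma(\frac{y+1}2)$, put $f_{-1}=0$ and

$$f_k=\lambda_k\phi_k,\qquad\lambda_k=2\Big\{\frac{R(k)R(k+\alpha)R(k+\beta)R(k+\alpha+\beta)}{\kappa_k}\Big\}^{1/2}.\tag{16}$$

LEMMA 2. *We have $\int_{\mathbb R}f_0=2$ and, for $k\ge0$,*

$$\phi_k'=\tfrac12\lambda_k(f_{k-1}-f_{k+1}).\tag{17}$$

PROOF. Let $l_k=c_k\binom{\kappa_k-1}k$. Since $d/dx=\theta(1-\theta)\,d/d\theta$, the function $\phi_k'$ is the weight in (15) times a polynomial in $\theta$ of degree $k+1$, with leading coefficient $-\frac12(\kappa_k+1)l_k$. It is therefore a combination of $\phi_0,\dots,\phi_{k+1}$. As $\langle\phi_k',\phi_j\rangle=-\langle\phi_k,\phi_j'\rangle$, only $j=k\pm1$ can occur. Thus $\phi_k'=d_k\phi_{k-1}-d_{k+1}\phi_{k+1}$, where $d_0=0$ and, for $k\ge1$,

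$$2d_k=(\kappa_k-1)\frac{l_{k-1}}{l_k}=\Big\{\frac{k(k+\alpha)(k+\beta)(k+\alpha+\beta)}{\kappa_k\kappa_{k-1}}\Big\}^{1/2}=\lambda_k\lambda_{k-1}.$$

The last step uses $R(y)R(y-1)=y/2$. This proves (17).

The beta integral and the duplication formula $y!=2^y\pi^{-1/2}\Gamma(\frac{y+1}2)\Gamma(\frac y2+1)$ give

$$\Big(\int_{\mathbb R}\phi_0\Big)^2=\kappa_0\frac{(\alpha+\beta)!}{\alpha!\,\beta!}\cdot\frac{\Gamma(\frac{\alpha+1}2)^2\,\Gamma(\frac{\beta+1}2)^2}{\Gamma(\frac{\alpha+\beta}2+1)^2}=\frac{\kappa_0\sqrt\pi}{R(\alpha)R(\beta)R(\alpha+\beta)}.$$

Since $R(0)=\pi^{-1/2}$, this equals $4/\lambda_0^2$. □

Apply $\partial_x+\partial_y$ to $\sum_{k<N}\phi_k(x)\phi_k(y)$. By (17), the result telescopes to $-\frac12\{f_N(x)f_{N-1}(y)+f_{N-1}(x)f_N(y)\}$. Integrating along $(x+z,y+z)$, $z\ge0$, we obtain

$$\sum_{k=0}^{N-1}\phi_k(x)\phi_k(y)=S[f_N,f_{N-1}](x,y).\tag{18}$$

**5. Jacobi function asymptotics near the largest zero.** Both theorems rest on the following estimate.

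PROPOSITION 1. *For $k\in\{N-1,N\}$ and $s\ge s_0$,*

$$\tau_kf_k(u_k+\tau_ks)=\mathrm{Ai}(s)+O(p^{-2/3}e^{-2s}).$$

We recall that $\mathrm{Ai}$ and its derivatives decay faster than any exponential at $+\infty$, and that

$$\mathrm{Ai}(r)=\frac1{2\pi i}\int_{L-i\infty}^{L+i\infty}e^{\xi^3/3-r\xi}\,d\xi\qquad\text{for every }L>0.\tag{19}$$

5.1. *Proof of Proposition 1.* We drop the subscript from $\kappa,\gamma,\varphi,u,\tau$, and write $x=u+\tau s$.

*The far tail.* By (14), $|P_k^{\alpha,\beta}(2\theta-1)|\le2^\kappa$. Also $c_k^2\le\kappa2^\kappa$, $\lambda_k=O(\sqrt\kappa)$ and $1-\theta\le e^{-x}$. Hence $|f_k(x)|\le C4^\kappa e^{-\alpha x/2}$. By (7), we can fix a constant $X\ge|u|+1$ such that $|f_k(x)|\le Ce^{-\alpha x/4}$ for $x\ge X$.

For such $x$ we have $1/\tau\le s\le2x/\tau$. Since $\alpha\tau\asymp p^{1/3}$ is large, both $f_k(x)$ and $\mathrm{Ai}(s)$ are $O(e^{-3s})=O(\tau e^{-2s})$, which proves the assertion there. So assume from now on that $x\le X$. For large $p$ we then have $|x|\le X$.

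*Angular variable.* Write $\theta=\sin^2(\vartheta/2)$ with $0<\vartheta<\pi$. Then $\sin\vartheta=1/\cosh(x/2)$ and $d\vartheta/dx=\frac12\sin\vartheta$, and $x=u$ corresponds to $\vartheta=\varphi+\gamma$. Put

$$a=\cot\varphi,\qquad b=\cot\gamma,\qquad\varepsilon=\tfrac12\tau\sin(\varphi+\gamma),\qquad\delta=\frac2{\kappa\varepsilon}.$$

Thus $\delta\asymp p^{-1/3}$ and $\varepsilon\asymp\delta^2$, and the definition (3) of $\tau$ says that $\kappa(a+b)\delta^3=4$.

Define $r=r(s)$ by $\vartheta=\varphi+\gamma+\varepsilon r$, and let $L=4\cosh(X/2)$. Then

$$r(0)=0,\qquad r'(s)=\frac{\sin\vartheta}{\sin(\varphi+\gamma)}=1+O(\tau|s|),\qquad\frac4L\le r'(s)\le C.$$

So $r=s+O(\tau s^2)$, $r$ is bounded below, and $r\ge4s/L$ for $s\ge0$. Using the mean value theorem for the second relation, we get

$$e^{-Lr/2}\le Ce^{-2s},\qquad r'(s)\,\mathrm{Ai}(r)=\mathrm{Ai}(s)+O(\tau e^{-2s}).\tag{20}$$

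*Integral representation.* Let $U=\sqrt{1-\theta}+\sqrt\theta\,z$ and $V=\sqrt\theta-\sqrt{1-\theta}\,z$. By (14), the coefficient of $z^k$ in $U^{k+\alpha}V^{k+\beta}$ is $\theta^{\beta/2}(1-\theta)^{\alpha/2}P_k^{\alpha,\beta}(2\theta-1)$. If $z=\tan(\zeta/2)$, then $(U,V)=(\cos\frac{\vartheta-\zeta}2,\sin\frac{\vartheta-\zeta}2)/\cos\frac\zeta2$. Hence $U^{k+\alpha}V^{k+\beta}z^{-k}=w_\varphi(\vartheta-\zeta)/w_\gamma(\zeta)$, where

$$w_\varphi(\zeta)=\sin^{k+\beta}\frac\zeta2\,\cos^{k+\alpha}\frac\zeta2,\qquad w_\gamma(\zeta)=\sin^{k}\frac\zeta2\,\cos^{k+\alpha+\beta}\frac\zeta2.$$

For $\psi\in\{\varphi,\gamma\}$, the two exponents in $w_\psi$ are $\kappa\sin^2\frac\psi2-\frac12$ and $\kappa\cos^2\frac\psi2-\frac12$, by (2). Put $E_\psi=w_\psi/w_\psi(\psi)$.

Write $\simeq$ for equality up to a factor $1+O(1/p)$. For $j\asymp p$, Stirling's formula gives $j!\simeq\sqrt{2\pi}\{(j+\frac12)/e\}^{j+1/2}$ and $R(j)\simeq\{(j+\frac12)/2\}^{1/2}$. Substituting in (15) and (16), we find

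$$c_k^2\simeq\kappa\,\frac{w_\gamma(\gamma)^2\sin\gamma}{w_\varphi(\varphi)^2\sin\varphi},\qquad\lambda_k^2\simeq\frac\kappa4\sin\varphi\sin\gamma.$$

Now extract the coefficient of $z^k$ by Cauchy's formula on the circle

$$z=\tan(\zeta/2)=e^{it}\tan(\zeta_0/2),\qquad\zeta_0=\gamma-L\delta,\qquad|t|\le\pi.$$

Here $|z|<1$ because $\gamma<\pi/2$, and $\zeta=2\arctan z$ is the principal branch. Since $\kappa\tau/4=1/\{\delta\sin(\varphi+\gamma)\}$, the result is

$$\tau f_k(x)\simeq r'(s)\,J,\qquad J=\frac{\sin\gamma}{2\pi\delta}\int_{-\pi}^{\pi}\frac{E_\varphi(\vartheta-\zeta)}{E_\gamma(\zeta)}\,dt.\tag{21}$$

In view of (20), it remains to show that

$$J=\mathrm{Ai}(r)+O(\delta^2e^{-Lr/2}).\tag{22}$$

*Taylor expansion.* The form of the exponents in $w_\psi$ gives

$$(\log E_\psi)'(\zeta)=\kappa\,\frac{\cos\zeta-\cos\psi}{2\sin\zeta}-\frac{\cot\zeta}2.\tag{23}$$

So, for small complex $h$, and uniformly by (7),

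$$\log E_\psi(\psi+h)=\kappa\Big\{-\frac{h^2}4+\frac{\cot\psi}{12}h^3-\Big(\frac1{24}+\frac{\cot^2\psi}{16}\Big)h^4\Big\}-\frac{\cot\psi}2h+O(\kappa|h|^5+|h|^2).$$

Take $h=\delta\xi$, $v=\varepsilon r$ and $\zeta=\gamma-h$, so that $\vartheta-\zeta=\varphi+h+v$. Let $\ell=\log\kappa$, and suppose that $\rho=1+|r|+|\xi|$ is $O(\ell)$. Since $\log(\sin\gamma/\sin\zeta)=bh+O(|h|^2)$, we have

$$\log\frac{E_\varphi(\vartheta-\zeta)\sin\gamma}{E_\gamma(\zeta)\sin\zeta}=\Psi+Q+O(\delta^2\rho^5),$$

where

$$\Psi=\kappa\Big(\frac{a+b}{12}h^3-\frac{hv}2\Big)=\frac{\xi^3}3-r\xi,\qquad Q=\kappa\Big(-\frac{v^2}4+\frac a4h^2v-\frac{a^2-b^2}{16}h^4\Big)-\frac{a-b}2h.$$

The term $Q$ is $O(\delta\rho^4)$, which is too large to discard. However, multiplying out shows that

$$Q=T\,\partial_h\Psi+\partial_hT,\qquad\text{where }T=\frac v2-\frac{a-b}4h^2.$$

It therefore contributes an exact derivative:

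$$\frac{E_\varphi(\vartheta-\zeta)\sin\gamma}{E_\gamma(\zeta)\sin\zeta}=e^\Psi+\partial_h(Te^\Psi)+O(\delta^2\rho^8|e^\Psi|).\tag{24}$$

*A bound on the whole circle.* The map $(1,z)\mapsto(U,V)$ is unitary, so $|U|^2+|V|^2=1/\cos^2(\zeta_0/2)$ on our circle. We may thus write $(|U|,|V|)=(\cos\frac\omega2,\sin\frac\omega2)/\cos\frac{\zeta_0}2$ with $0\le\omega\le\pi$. The integrand in (21) then has modulus $E_\varphi(\omega)/E_\gamma(\zeta_0)$. Computing $|U|^2-|V|^2$ gives

$$\cos\omega=\cos(\vartheta-\zeta_0)-\sin\vartheta\sin\zeta_0\,(1-\cos t).$$

Since $\sin\vartheta\ge4/L$, it follows that $\omega\ge\vartheta-\zeta_0+ct^2=\omega_0+\varepsilon r+ct^2$, where $\omega_0=\varphi+L\delta$.

The function $\log E_\varphi$ is concave on $(0,\pi)$, so it lies below its tangent at $\omega_0$. By (23), that tangent has slope $-(L/\varepsilon)(1+O(\delta))$. Moreover $E_\varphi(\omega_0)/E_\gamma(\zeta_0)=O(1)$, by (24) with $r=0$ and $\xi=L$. As $r$ is bounded below, we conclude that

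$$\Big|\frac{E_\varphi(\vartheta-\zeta)}{E_\gamma(\zeta)}\Big|\le C\exp\Big(-\frac34Lr-\frac{ct^2}{\delta^2}\Big),\qquad|t|\le\pi.\tag{25}$$

*Proof of (22).* If $r\ge\ell$, then by (25) both $J$ and $\mathrm{Ai}(r)$ are $O(e^{-3Lr/4})$. This is $O(\kappa^{-1}e^{-Lr/2})$ because $L\ge4$, and (22) holds.

Let $r\le\ell$. By (25), the range $|t|>\delta\ell$ contributes $O(e^{-c\ell^2}e^{-Lr/2})$ to $J$, and $e^{-c\ell^2}=O(\delta^2)$. On the remaining range put $t=\delta y$. Since $d\zeta=i\sin\zeta\,dt$, the variable $\xi=(\gamma-\zeta)/\delta$ traces an arc $\mathcal C$ on which

$$\xi=L-iy\sin\gamma+O(\delta\ell^2),\qquad|d\xi|\le C\,|dy|,\qquad|y|\le\ell.$$

Consequently $|e^\Psi|\le Ce^{-Lr-cy^2}$ on $\mathcal C$. The contribution of this arc to $J$ is $(2\pi i)^{-1}$ times the integral of (24) with respect to $\xi$, taken upward along $\mathcal C$.

The remainder in (24) integrates to $O(\delta^2e^{-Lr/2})$. The exact derivative leaves the values of $\delta^{-1}Te^\Psi$ at the ends of $\mathcal C$, which are $O(e^{-Lr-c\ell^2})$. For the term $e^\Psi$, extend $\mathcal C$ by vertical rays from its ends, at a cost of the same order. By (19) and Cauchy's theorem, the extended contour gives $\mathrm{Ai}(r)$. This proves (22), and with it Proposition 1. □

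5.2. *A common scale for degrees $N$ and $N-1$.* Let $N,\mu,\sigma$ be as in either theorem, and put

$$\bar f_k(s)=\sigma f_k(\mu+\sigma s),\qquad\Delta_k=(\mu-u_k)/\tau_k.$$

COROLLARY 1. *For $k\in\{N-1,N\}$ we have $\Delta_k=O(p^{-1/3})$ and, for $s\ge s_0$,*

$$\bar f_k(s)=\mathrm{Ai}(s)+\Delta_k\mathrm{Ai}'(s)+O(p^{-2/3}e^{-s}).$$

PROOF. By (2) and (7), the angles at degrees $N$ and $N-1$ differ by $O(1/p)$. Hence $u_N-u_{N-1}=O(1/p)$ and $\tau_N/\tau_{N-1}=1+O(1/p)$. It follows that $\mu-u_k=O(1/p)$ and $\sigma/\tau_k=1+O(1/p)$. Thus $\mu+\sigma s=u_k+\tau_ks'$ with $s'=s+\Delta_k+O(|s|/p)$. In particular, $s'\ge s_0-1$ and $e^{-2s'}\le Ce^{-s}$. Apply Proposition 1 at $s'$, with $s_0-1$ in place of $s_0$, and expand $\mathrm{Ai}(s')$ about $s$ to first order. □

The change of variable $x\mapsto\mu+\sigma x$ in (8), (10) and (11) shows that

$$\det(I-K[f_N,f_{N-1}])_{\mu+\sigma s}=\det(I-K[\bar f_N,\bar f_{N-1}])_s,\tag{26}$$

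and likewise for $S$. By Corollary 1, the rescaled kernels are $O(e^{-x})$ for $x,y\ge s_0$, as are the kernels in (12). So the first hypothesis of Lemma 1 holds in both applications below.

**6. Unitary case: Theorem 2.** By (5), the $N$ logits have density proportional to the square of $\det[\phi_j(x_i)]_{i,j=0}^{N-1}$. Andréief's identity, (9) and (18) give

$$P\{W_p^C\le t\}=\det\Big[\int_{-\infty}^t\phi_j\phi_k\Big]_{j,k=0}^{N-1}=\det(I-S[f_N,f_{N-1}])_t.$$

The choice (4) makes $\Delta_{N-1}=-\Delta_N$. Since $S$ is bilinear and symmetric, Corollary 1 yields, for $x,y\ge s_0$,

$$S[\bar f_N,\bar f_{N-1}]=S[\mathrm{Ai},\mathrm{Ai}]-\Delta_N^2S[\mathrm{Ai}',\mathrm{Ai}']+O(p^{-2/3}e^{-x})=S[\mathrm{Ai},\mathrm{Ai}]+O(p^{-2/3}e^{-x}).$$

Theorem 2 follows from (26), (12) and Lemma 1. □

**7. Orthogonal case: Theorem 1.**

7.1. *A scalar determinant.*

PROPOSITION 2. *Let $N=\min(p,n)-1$, of either parity. For every real $t$,*

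$$P\{W_p\le t\}^2=\det(I-K[f_N,f_{N-1}])_t.$$

PROOF. All matrix indices run from $0$ to $N$. By (5), $P\{W_p\le t\}=Z(t)/Z(\infty)$, where

$$Z(t)=\int_{x_0<\dots<x_N<t}\det[\phi_j(x_i)]\,dx_0\cdots dx_N.$$

*Squaring.* Put $\Phi_j(x)=\int_{-\infty}^x\phi_j$, let $\mathbf v$ be the column vector with entries $\Phi_j(t)$, and define the skew-symmetric matrices

$$M=\Big[\int_{-\infty}^t\int_{-\infty}^t\operatorname{sgn}(y-x)\phi_j(x)\phi_k(y)\,dx\,dy\Big],\qquad\tilde M=\begin{pmatrix}M&\mathbf v\\-\mathbf v^T&0\end{pmatrix}.$$

The formula of de Bruijn (1955) states that $Z(t)$ is the Pfaffian of whichever of $M,\tilde M$ has even order. The other has odd order, so its determinant vanishes. In both cases, therefore,

$$Z(t)^2=\det M+\det\tilde M=\det\begin{pmatrix}M&\mathbf v\\-\mathbf v^T&1\end{pmatrix}=\det(M+\mathbf v\mathbf v^T)=\det\Big[2\int_{-\infty}^t\Phi_j\phi_k\Big].\tag{27}$$

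The ratio $Z(t)^2/Z(\infty)^2$ is unchanged if $\Phi_0,\dots,\Phi_N$ in the last determinant are replaced by another basis of their span $\mathcal V$. We choose the basis dual to $\phi_0,\dots,\phi_N$.

*The dual basis.* Let $G_k(x)=\frac12\int_{-\infty}^x(f_k+f_{k-1})$, so that $G_0,\dots,G_N\in\mathcal V$. By Lemma 2,

$$G_{k+1}=G_k-\phi_k/\lambda_k,\qquad\text{and hence}\qquad G_k(\infty)=G_0(\infty)=1.\tag{28}$$

We claim that

$$\langle G_k,\phi_j\rangle=0\quad(j<k),\qquad\langle G_k,\phi_k\rangle=1/\lambda_k.\tag{29}$$

The first statement is empty for $k=0$. If it holds for some $k$, then

$$1=G_k(\infty)^2=2\int_{\mathbb R} G_kG_k'=\langle G_k,f_k+f_{k-1}\rangle=\lambda_k\langle G_k,\phi_k\rangle,$$

which is the second statement. Together with (28), the two statements give the first one for $k+1$. This proves (29). (The pairings make sense because $G_k$ is bounded and $\phi_j$ is integrable.)

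Set $\chi_j=\phi_j$ for $j<N$ and $\chi_N=\lambda_NG_N$. These functions lie in $\mathcal V$ by (28). By (29) they satisfy $\langle\chi_j,\phi_k\rangle=\delta_{jk}$, so they form a basis of $\mathcal V$. From (27) and (9),

$$P\{W_p\le t\}^2=\det\Big[\int_{-\infty}^t\chi_j\phi_k\Big]=\det\Big[\delta_{jk}-\int_t^\infty\chi_j\phi_k\Big]=\det(I-H)_t,$$

where

$$H(x,y)=\sum_{k=0}^{N-1}\phi_k(x)\phi_k(y)+f_N(x)G_N(y).$$

Finally, $G_N(y)=1-\frac12\int_y^\infty(f_N+f_{N-1})$ by (28). With (18), this shows that $H=K[f_N,f_{N-1}]$. □

7.2. *Convergence.* In the setting of Theorem 1, $\Delta_N=0$. Corollary 1 and (13) give, for $x,y\ge s_0$,

$$K[\bar f_N,\bar f_{N-1}]=K[\mathrm{Ai},\mathrm{Ai}+\Delta_{N-1}\mathrm{Ai}']+O(p^{-2/3}e^{-x})=K[\mathrm{Ai},\mathrm{Ai}]+O(p^{-2/3}e^{-x}).$$

By Proposition 2, (26), (12) and Lemma 1,

$$\big|P\{W_p\le\mu+\sigma s\}^2-F_1(s)^2\big|\le Cp^{-2/3}e^{-s},\qquad s\ge s_0.$$

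Dividing by $P\{W_p\le\mu+\sigma s\}+F_1(s)\ge F_1(s_0)>0$ proves Theorem 1. □

## APPENDIX

**A.1. Bounded values of $p$.** For each of the finitely many triples set aside in Section 2, it is enough to show that both upper tails are $O(e^{-s})$. The constant may depend on the triple.

For the limit laws, this follows from (12) and Lemma 1 with $\tilde H=0$, since $1-F_1\le1-F_1^2$.

For the largest root, bound the Vandermonde factor in (5) by 1. In both cases the largest logit then exceeds $t\ge0$ with probability $O(e^{-(\alpha+1)t/2})$. So we need only check that $(\alpha+1)\sigma\ge2$. We have $\sin^2(\varphi_k+\gamma_k)\le4\cos^2\frac{\varphi_k+\gamma_k}2$ and $\sin\varphi_k\sin\gamma_k\le\cos^2\frac{\varphi_k-\gamma_k}2$. By (3) and (6), it follows that

$$\tau_k^3\ge4/\alpha^2\ge8/(\alpha+1)^3\qquad\text{for every }k\ge0.$$

As $\sigma$ is either $\tau_N$ or the harmonic mean of $\tau_N$ and $\tau_{N-1}$, the required inequality holds. □
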